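\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\weakto}{\rightharpoonup}

\title[The five limits of a dislocation pile-up]
{A short proof of the five continuum limits\\ of a pile-up of dislocation walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geers, Peerlings, Peletier and Scardia showed that the energy of $n$ walls of
edge dislocations, pressed against a barrier, has five different
$\Gamma$-limits, depending on how one dimensionless parameter scales with $n$.
We give a short, self-contained proof of their theorem.

The proof rests on an exact formula that writes the interaction energy as an
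integral of a convex function of the number of walls in a sliding window. The
formula gives the lower bound in the three local regimes by Fatou's lemma. It
also shows that one explicit configuration, slightly dilated, is a recovery
sequence in all five regimes and for every measure of finite energy. No Fourier
analysis, relaxation in $BV$, or density argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dislocation pile-ups}

Metals deform plastically because dislocations move, and continuum theories of
this process describe the dislocations by a density. A pile-up of dislocation
walls is one of the few systems for which the passage to a density has been
carried out rigorously. This was done by Geers, Peerlings, Peletier and
Scardia~\cite{GPPS}. They found five continuum energies, whose mechanical
meaning is discussed in~\cite{SPPG}.

The five limits look quite different from each other, and the known proofs
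change method from one regime to the next. The purpose of this paper is to show
that one elementary identity does most of the work in all of them.

\subsection{The model}

The walls are located at $0\le\tilde x_1\le\dots\le\tilde x_n$, and one more
wall is pinned at $\tilde x_0=0$. Their energy is
\begin{equation}\label{energy}
\mathcal E(\tilde x_1,\dots,\tilde x_n)
=\frac{K_n}2\sum_{i=1}^n\sum_{\substack{j=0\\ j\ne i}}^n
V\Bigl(\frac{\tilde x_i-\tilde x_j}{h_n}\Bigr)+\sigma_n\sum_{i=1}^n\tilde x_i .
\end{equation}
Here $K_n>0$ is an elastic constant, $h_n>0$ is the spacing of the dislocations
within a wall, and $\sigma_n>0$ is the applied stress. The potential is
\begin{equation}\label{defV}
V(s)=\frac2\pi\,\frac{|s|}{e^{2\pi|s|}-1}-\frac1{\pi^2}\log\bigl(1-e^{-2\pi|s|}\bigr),
\qquad V(0)=+\infty .
\end{equation}
We also set $\Veff(s):=\sum_{k\ge1}V(ks)$, with $\Veff(\infty):=0$.

\subsection{Main result}

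The regime is selected by $\beta_n$, and case~5 also involves its logarithm:
\[
\beta_n:=\sqrt{\frac{K_n}{n\sigma_nh_n}},\qquad
\alpha_n:=\frac1{2\pi}\log\Bigl(\frac2\pi\beta_n^2\Bigr).
\]
The five cases, each with its length scale $\lambda_n$, are listed below, where
$0<c<\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccccc}
\toprule
Case $k$ & 1 & 2 & 3 & 4 & 5\\
\midrule
Regime & $n\beta_n\to0$ & $n\beta_n\to c$ & $1/n\ll\beta_n\ll1$
 & $\beta_n\to c$ & $\beta_n\to\infty$\\
$\lambda_n$ & $n^2\beta_n^2$ & $n\beta_n$ & $n\beta_n$ & $n\beta_n$ & $n\alpha_n$\\
\bottomrule
\end{tabular}
\end{center}
The rescaled positions and energies of~\cite{GPPS} are
\begin{equation}\label{rescaling}
x_i:=\frac{\tilde x_i}{h_n\lambda_n},\qquad
E_n^{(k)}(x_1,\dots,x_n):=\frac{\mathcal E(\tilde x_1,\dots,\tilde x_n)}{n\sigma_nh_n\lambda_n}+\frac{C_n}2,
\end{equation}
where $C_n:=\pi^{-2}(\log(2\pi\lambda_n)-1)$ in case~1 and $C_n:=0$ otherwise.

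Let $\Omega:=[0,\infty)$ and let $\M(\Omega)$ be the set of Borel probability
measures on $\Omega$. We give it the weak topology, in which the test functions
are bounded and continuous. We regard $E_n^{(k)}$ as a function of the
empirical measure $\mu_n:=\frac1n\sum_{i=1}^n\delta_{x_i}$ and extend it by
$+\infty$ to the rest of $\M(\Omega)$.

\begin{thm}[{\cite[Theorem~1.1]{GPPS}}]\label{th:main}
In each case $k\in\{1,\dots,5\}$, every sequence $(\mu_n)$ with
$\sup_nE_n^{(k)}(\mu_n)<\infty$ is relatively compact in $\M(\Omega)$, and
$E_n^{(k)}$ $\Gamma$-converges to
\[
E^{(k)}(\mu)=I^{(k)}(\mu)+\int_\Omega x\,\mu(dx),
\]
where
\begin{align*}
I^{(1)}(\mu)&=-\frac1{2\pi^2}\iint_{\Omega^2}\log|x-y|\,\mu(dx)\mu(dy),&
I^{(2)}(\mu)&=\frac c2\iint_{\Omega^2}V(c(x-y))\,\mu(dx)\mu(dy),
\end{align*}
and, for $\mu=\rho\,dx$,
\[
I^{(3)}(\mu)=\frac12\Bigl(\int_\R V\Bigr)\int_\Omega\rho^2\,dx,\qquad
I^{(4)}(\mu)=c\int_\Omega\Veff\Bigl(\frac c\rho\Bigr)\rho\,dx,\qquad
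I^{(5)}(\mu)=\begin{cases}0&\text{if }\rho\le1\text{ a.e.},\\+\infty&\text{otherwise.}\end{cases}
\]
If $\mu$ is not absolutely continuous, then $I^{(k)}(\mu)=+\infty$ for $k=3,4,5$.
\end{thm}

To avoid the expression $\infty-\infty$, we read $E^{(1)}(\mu)$ as
$\frac12\iint(x+y-\pi^{-2}\log|x-y|)\,\mu(dx)\mu(dy)$. This integrand is at
least $(x+y)/2$. In all five cases, therefore, a measure of finite energy has a
finite first moment.

\subsection{Five regimes, one formula}

A window that contains $N$ walls contains $\binom N2$ pairs of walls. Let
$\Phi$ be the piecewise affine interpolation of $N\mapsto\binom N2$.
Lemma~\ref{lem:count} states that
\[
\sum_{i<j}V(\lambda(x_j-x_i))
=\lambda\int_0^\infty V''(r)\int_\R
\Phi\bigl(\#\{i:z\le x_i<z+r/\lambda\}\bigr)\,dz\,dr .
\]
Since $V''>0$, the right-hand side is a \emph{convex} function of the empirical
measure, and it is defined for every measure.

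The formula also explains the five regimes. In cases 1 and 2 the relevant
windows are macroscopic, and the limit is nonlocal. In case~3 they shrink but
contain many walls, so only the quadratic growth of $\Phi$ is seen. In case~4
they contain a finite number of walls, and the corners of $\Phi$ produce
$\Veff$. In case~5 the limit only records that $\Phi$ vanishes exactly up to
the value~$1$.

\subsection{Comparison with earlier proofs}

In~\cite{GPPS} the lower bound in case~3 uses a factorisation $V=W*W$, obtained
by computing the Fourier transform of $V$. Cases 4 and 5 are treated in terms
of interpolated positions, with lower semicontinuity theorems in $BV$. The
upper bounds are proved on dense classes and then extended by mollification or
by a relaxation theorem. The present proof needs none of these steps.

The theorem was extended to finite domains in~\cite{vMMP}. Van Meurs~\cite{vM}
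treats the analogues of cases 2--4 for two species on an interval, with weaker
convexity assumptions. His argument works with measures, as ours does, and in
case~4 it passes through cell problems. The scaling of case~4 also belongs to
the theory of short-range energies~\cite{HSV}. McSwiggen and Serfaty~\cite{MS}
recently studied it on the line for Riesz and other convex potentials, on the
way to a hydrodynamic limit. Their work includes a recovery bound that holds
for each finite number of particles, as does Lemma~\ref{lem:sample} below.
These papers are more general than ours in several directions, but
\cite{vM,HSV,MS} do not address the full set of five regimes.

\subsection{Related mathematical work}

The ingredients of the proof have a long history. The representation of a
convex function by tent functions is the one behind P\'olya's
criterion~\cite{Polya}; see~\cite{HS} for higher dimensions and many-body
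applications. Torquato and Stillinger~\cite{TS} relate the tent potential to
the variance of the number of points in a window. The optimality of equal
spacing for convex potentials goes back at least to Ventevogel~\cite{Ven}. The
shifted quantiles in Lemma~\ref{lem:sample} are known in statistics as
systematic sampling~\cite{Madow}. They also form Seidl's strictly correlated
state~\cite{Seidl}, which solves the one-dimensional multi-marginal transport
problem with convex repulsive cost~\cite{CDD,DLN}.

From~\cite{GPPS} we keep three ideas: the comparison of $V$ with a logarithm,
the standard mean-field lower bound in cases 1 and 2, and a small dilation in
case~5. What we add is the use of the counting formula for both
$\Gamma$-inequalities. We have not seen it used in this way before.

\subsection{Comments}

\emph{The pinned wall.} We keep the pinned wall throughout, with the weight
that it has in~\eqref{energy}. The recovery sequence handles it by placing
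$n+1$ points and moving the first one to the origin.

\smallskip
\emph{Tools.} We use the basic convergence theorems of integration, Jensen's
inequality, Prokhorov's theorem, weak compactness and lower semicontinuity in
$L^2$, and one textbook fact about quantile functions, stated in
Section~\ref{sec:comp}. No result of~\cite{GPPS} is assumed.

\subsection{Organisation of this paper}

Section~\ref{sec:prelim} contains the counting formula, compactness, a lower
semicontinuity lemma and the recovery configuration. Section~\ref{sec:proof}
applies them to the five cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We drop the index $k$ when the case is clear, and we extend measures and
densities on $\Omega$ by zero to $\R$. The following symbols recur.

\medskip
\noindent
\begin{tabular}{ll}
$I_n$, $W_n$ & rescaled interaction energy and potential, see \eqref{En}\\
$\Phi$, $\F_\lambda$ & pair-counting function and functional, see \eqref{defF}\\
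$\xi$ & quantile function of $\mu$\\
$f_n^\ell(z)$ & window density $\mu_n([z,z+\ell))/\ell$\\
$m$ & the number $n+1$\\
$C$ & a finite constant depending only on $V$
\end{tabular}

\subsection{Rewriting the functionals}

The double sum in \eqref{energy} has $n^2$ terms. With $x_0=0$, the rescaling
\eqref{rescaling} therefore gives $E_n=I_n+\int x\,\mu_n(dx)$, where
\begin{equation}\label{En}
I_n:=\frac1{2n^2}\sum_{i=1}^n\sum_{\substack{j=0\\j\ne i}}^nW_n(x_i-x_j),\qquad
W_n(t):=\frac{n^2\beta_n^2}{\lambda_n}V(\lambda_nt)+C_n .
\end{equation}

Differentiating \eqref{defV} and using $u\coth u\ge1$, we find for $r>0$
\begin{equation}\label{V2}
V'(r)=-\frac r{\sinh^2\pi r},\qquad
V''(r)=\frac{2\pi r\coth\pi r-1}{\sinh^2\pi r}\ge4e^{-2\pi r}.
\end{equation}
Thus $V$ is positive, decreasing and convex on $(0,\infty)$. Integration by
parts gives the first of the identities
\begin{equation}\label{tent}
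V(s)=\int_0^\infty V''(r)\,(r-|s|)_+\,dr,\qquad
\int_\R V=\int_0^\infty r^2V''(r)\,dr
\end{equation}
for $s\neq0$, and monotone convergence extends it to $s=0$. The second identity
follows by integrating the first. By monotonicity and by \eqref{defV},
respectively,
\begin{equation}\label{Veff}
\Veff(s)\le\frac1{2s}\int_\R V\quad(s>0),\qquad
\Veff(s)\le Cse^{-2\pi s}\quad(s\ge1).
\end{equation}
Finally, the function $R(s):=V(s)+\pi^{-2}(\log(2\pi s)-1)$ tends to $0$ as
$s\downarrow0$. Its derivative $1/(\pi^2s)-s/\sinh^2\pi s$ is non-negative and
bounded, so $0\le R(s)\le Cs$. In case~1 we have
$W_n(t)=-\pi^{-2}\log|t|+R(\lambda_n|t|)$, and hence
\begin{equation}\label{log}
-\pi^{-2}\log|t|\le W_n(t)\le-\pi^{-2}\log|t|+C\lambda_n|t|\qquad\text{(case 1)}.
\end{equation}

For $\lambda>0$ and a finite non-negative measure $\nu$ on $\R$, define
\begin{equation}\label{defF}
\Phi(u):=\sum_{k=1}^\infty(u-k)_+,\qquad
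\F_\lambda(\nu):=\lambda\int_0^\infty V''(r)\int_\R\Phi\bigl(\nu([z,z+r/\lambda))\bigr)\,dz\,dr .
\end{equation}
The function $\Phi$ is convex, equals $\binom N2$ at each integer $N\ge0$, and
is affine between consecutive integers. In particular $\Phi(u)\ge(u^2-u)/2$ for
$u\ge0$, and $\Phi(u)=0$ if and only if $u\le1$. Applying \eqref{tent} to each
term of $\Phi$ gives
\begin{equation}\label{lattice}
\int_0^\infty V''(r)\,\Phi(ru)\,dr=u\,\Veff(1/u)\qquad(u\ge0).
\end{equation}

\begin{lem}[Counting formula]\label{lem:count}
For every finite family of points $y_i\in\R$, not necessarily distinct, and
every $\lambda>0$,
\[
\sum_{i<j}V(\lambda(y_j-y_i))=\F_\lambda\Bigl(\sum_i\delta_{y_i}\Bigr).
\]
\end{lem}

\begin{proof}
The set of $z$ for which the window $[z,z+r/\lambda)$ contains both $x$ and $y$
has length $(r/\lambda-|x-y|)_+$. Hence \eqref{tent} gives
\begin{equation}\label{pair}
V(\lambda(x-y))=\lambda\int_0^\infty V''(r)\int_\R
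\mathbf 1_{[z,z+r/\lambda)}(x)\,\mathbf 1_{[z,z+r/\lambda)}(y)\,dz\,dr .
\end{equation}
Sum over all pairs. A window with $N$ points contains $\Phi(N)$ of them.
\end{proof}

\subsection{Convergence and compactness}\label{sec:comp}

The quantile function of $\mu\in\M(\Omega)$ is
$\xi(s):=\inf\{x:\mu([0,x])\ge s\}$, for $0<s<1$. It is non-decreasing and
pushes Lebesgue measure on $(0,1)$ forward to $\mu$. Weak convergence in
$\M(\Omega)$ is equivalent to almost everywhere convergence of the quantile
functions; see \cite[Lemma~21.2]{vdV}. The quantile function of an empirical
measure $\mu_n$ is $s\mapsto x_{\lceil ns\rceil}$.

\begin{lem}[Compactness]\label{lem:comp}
Let $G_n(x,y):=W_n(x-y)+x+y$. In all five cases $G_n\ge0$ on $\Omega^2$ and
\begin{equation}\label{G}
E_n(\mu_n)\ge\frac1{2n^2}\sum_{i=1}^n\sum_{\substack{j=0\\j\ne i}}^nG_n(x_i,x_j)
\ge\frac14\int_\Omega x\,\mu_n(dx).
\end{equation}
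Consequently, sequences with bounded energy are relatively compact.
\end{lem}

\begin{proof}
We have $W_n(t)\ge-|t|/2$, by \eqref{log} in case~1 and by positivity
otherwise. Hence $G_n(x,y)\ge(x+y)/2$. The sum of $x_i+x_j$ over the indices
in \eqref{G} equals $(2n-1)\sum_ix_i$, which gives both inequalities. A bound
on the first moments implies tightness, and Prokhorov's theorem applies.
\end{proof}

\subsection{Lower semicontinuity}

\begin{lem}\label{lem:lsc}
Let $\mu_n\weakto\mu$, $\ell_n\to0$ and $t_n\to t>0$, and write
$f_n:=f_n^{\ell_n}$. If $\mu=\rho\,dx$, then
\[
\liminf_{n\to\infty}\int_\R f_n^2\ge\int_\R\rho^2,\qquad
\liminf_{n\to\infty}\int_\R\Phi(t_nf_n)\ge\int_\R\Phi(t\rho).
\]
If $\mu$ is not absolutely continuous, both lower limits are $+\infty$.
\end{lem}

\begin{proof}
The function $f_n$ is the convolution of $\mu_n$ with the uniform probability
density on $(-\ell_n,0]$. Therefore $\int f_n=1$ and $f_n\,dz\weakto\mu$.

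Suppose that one of the two lower limits is finite, and pass to a subsequence
that attains it. Since $\Phi(u)\ge(u^2-u)/2$, in either case $(f_n)$ is bounded
in $L^2(\R)$. Hence $\mu=\rho\,dx$ and $f_n\weakto\rho$ weakly in $L^2(\R)$,
and also $t_nf_n\weakto t\rho$. The functionals $\int f^2$ and $\int\Phi(f)$
are convex, and strongly lower semicontinuous on $L^2(\R)$ by Fatou's lemma.
They are therefore weakly lower semicontinuous.
\end{proof}

\subsection{The recovery configuration}

Let $\mu\in\M(\Omega)$ have a finite first moment. Cut $\mu$ into $m=n+1$
consecutive pieces of equal mass, and take their barycentres:
\begin{equation}\label{bary}
y_i:=\int_0^1y_i(\theta)\,d\theta,\qquad
y_i(\theta):=\xi\Bigl(\frac{i+\theta}m\Bigr),\qquad i=0,\dots,n .
\end{equation}
Then $0\le y_0\le\dots\le y_n$ and $\frac1m\sum_{i=0}^ny_i=\int x\,\mu(dx)$.

\begin{lem}[Energy of the barycentres]\label{lem:sample}
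For every $\lambda>0$,
\begin{align}
\sum_{0\le i<j\le n}V(\lambda(y_j-y_i))
&\le\binom m2\iint_{\Omega^2}V(\lambda(x-y))\,\mu(dx)\mu(dy),\label{up1}\\
\sum_{0\le i<j\le n}V(\lambda(y_j-y_i))
&\le m\int_\Omega\Veff\Bigl(\frac\lambda{m\rho}\Bigr)\rho\,dx
\qquad\text{if }\mu=\rho\,dx.\label{up2}
\end{align}
\end{lem}

\begin{proof}
Let $J$ be an interval. Then $m\,\xi^{-1}(J)$ is a subinterval of $(0,m)$ of
length $m\mu(J)$. For $0<\theta<1$, the number
$N_\theta:=\#\{i:y_i(\theta)\in J\}$ counts the points of $\mathbb Z+\theta$ in
this subinterval. So $N_\theta$ has mean $m\mu(J)$, and for almost every
$\theta$ it equals $\lfloor m\mu(J)\rfloor$ or $\lfloor m\mu(J)\rfloor+1$.
Since $\Phi$ is affine between these two integers,
\[
\int_0^1\Phi(N_\theta)\,d\theta=\Phi(m\mu(J)).
\]
Jensen's inequality for $V$ on $[0,\infty)$, Lemma~\ref{lem:count} and
Tonelli's theorem now yield
\[
\sum_{i<j}V(\lambda(y_j-y_i))
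\le\int_0^1\sum_{i<j}V\bigl(\lambda(y_j(\theta)-y_i(\theta))\bigr)\,d\theta
=\F_\lambda(m\mu).
\]
It remains to estimate $\F_\lambda(m\mu)$, which we do in two ways.

If $B$ is a binomial random variable with parameters $m$ and $p\in[0,1]$, then
$\Phi(mp)\le\mathbb E\,\Phi(B)=\binom m2p^2$. Use this in \eqref{defF} with
$p=\mu([z,z+r/\lambda))$, and compare the result with the integral of
\eqref{pair} against $\mu\otimes\mu$. This proves \eqref{up1}.

If $\mu=\rho\,dx$, Jensen's inequality on each window gives
\[
\int_\R\Phi\bigl(m\mu([z,z+r/\lambda))\bigr)\,dz
\le\int_\R\Phi\Bigl(\frac{mr}\lambda\rho(x)\Bigr)\,dx .
\]
Multiply by $\lambda V''(r)$, integrate in $r$, and use \eqref{lattice} with
$u=m\rho(x)/\lambda$. This proves \eqref{up2}.
\end{proof}

\begin{lem}[Recovery sequence]\label{lem:rec}
Let $\kappa_n>0$ with $\kappa_n\to1$, and set $x_i:=\kappa_ny_i$ for
$i=1,\dots,n$. Then $\mu_n\weakto\mu$, and in all five cases
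\[
\limsup_{n\to\infty}E_n(\mu_n)\le\limsup_{n\to\infty}S_n+\int_\Omega x\,\mu(dx),
\qquad S_n:=\frac1{n^2}\sum_{0\le i<j\le n}W_n\bigl(\kappa_n(y_j-y_i)\bigr).
\]
\end{lem}

\begin{proof}
The point $y_{\lceil ns\rceil}$ is the mean of $\xi$ over an interval that
shrinks to $s$. Hence $x_{\lceil ns\rceil}\to\xi(s)$ at every continuity point
$s$ of $\xi$, and $\mu_n\weakto\mu$.

In $n^2I_n$, each pair of free walls has weight $1$, and the pinned wall
contributes $\frac12\sum_jW_n(x_j)$. Since $W_n(x_j)\ge-x_j$ and $W_n$ is
decreasing on $[0,\infty)$,
\[
\tfrac12W_n(x_j)\le W_n(x_j)+\tfrac12x_j\le W_n\bigl(\kappa_n(y_j-y_0)\bigr)+\tfrac12x_j .
\]
Thus $E_n(\mu_n)\le S_n+(1+\frac1{2n})\int x\,\mu_n(dx)$. To conclude, note
that $\int x\,\mu_n(dx)\le\kappa_n\frac mn\int x\,\mu(dx)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Compactness was proved in Lemma~\ref{lem:comp}. For the liminf inequalities we
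may assume that $\mu_n\weakto\mu$ are empirical measures, since every argument
below also applies along a subsequence. For the limsup inequalities we may
assume that $E^{(k)}(\mu)<\infty$, since otherwise the constant sequence will
do. Then $\mu$ has a finite first moment, and by Lemma~\ref{lem:rec} it is
enough to find $\kappa_n\to1$ such that
\begin{equation}\label{goal}
\limsup_{n\to\infty}S_n\le I^{(k)}(\mu).
\end{equation}

\begin{thm}[Cases 1 and 2, nonlocal regimes]\label{th:nonlocal}
If $n\beta_n\to0$, then $E_n^{(1)}$ $\Gamma$-converges to $E^{(1)}$. If
$n\beta_n\to c>0$, then $E_n^{(2)}$ $\Gamma$-converges to $E^{(2)}$.
\end{thm}

\begin{proof}
Let $W(t):=-\pi^{-2}\log|t|$ in case~1 and $W(t):=cV(ct)$ in case~2. Whenever
$t_n\to t$ we have $W_n(t_n)\to W(t)$ in $(-\infty,+\infty]$. In case~1 this
follows from \eqref{log} and $\lambda_n\to0$. In case~2 it follows from
$W_n(t)=\lambda_nV(\lambda_nt)$ and $\lambda_n\to c$.

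\medskip
\textbf{Liminf inequality.}
Let $\xi_n$ be the quantile function of $\mu_n$. Dropping the non-negative
terms with $j=0$ from \eqref{G}, we obtain
\[
E_n(\mu_n)\ge\frac12\int_0^1\!\!\int_0^1
\mathbf 1_{\{\lceil ns\rceil\ne\lceil nt\rceil\}}\,G_n(\xi_n(s),\xi_n(t))\,ds\,dt .
\]
The integrand is non-negative and converges almost everywhere to
$W(\xi(s)-\xi(t))+\xi(s)+\xi(t)$. Fatou's lemma gives
$\liminf_nE_n(\mu_n)\ge E^{(k)}(\mu)$.

\medskip
\textbf{Limsup inequality.}
Both sides of \eqref{up1} have total weight $\binom m2$, so the inequality
remains true when a constant is added to $V$. Hence
\[
S_n\le\frac{n+1}{2n}\iint_{\Omega^2}W_n(\kappa_n(x-y))\,\mu(dx)\mu(dy).
\]
In case~1 take $\kappa_n=1$. By \eqref{log} the double integral is at most
$2I^{(1)}(\mu)+2C\lambda_n\int x\,\mu(dx)$. In case~2 take
$\kappa_n=c/\lambda_n$. The double integral then equals
$2I^{(2)}(\mu)/\kappa_n$. In both cases \eqref{goal} follows.
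\end{proof}

\begin{thm}[Cases 3, 4 and 5, local regimes]\label{th:local}
If $1/n\ll\beta_n\ll1$, $\beta_n\to c>0$, or $\beta_n\to\infty$, then
$E_n^{(k)}$ $\Gamma$-converges to $E^{(k)}$ for $k=3$, $4$, or $5$,
respectively.
\end{thm}

\begin{proof}
\textbf{Liminf inequality.}
The first moment is weakly lower semicontinuous on $\M(\Omega)$, so it suffices
to show that $\liminf_nI_n\ge I^{(k)}(\mu)$. Drop the non-negative interactions
with the pinned wall and apply Lemma~\ref{lem:count}:
\begin{equation}\label{low}
I_n\ge\frac{\beta_n^2}{\lambda_n}\F_{\lambda_n}(n\mu_n)
=\int_0^\infty V''(r)\,A_n(r)\,dr,\qquad
A_n(r):=\beta_n^2\int_\R\Phi\Bigl(\frac{nr}{\lambda_n}f_n^{r/\lambda_n}\Bigr)\,dz\ge0 .
\end{equation}
In what follows, integrals involving $\rho$ are read as $+\infty$ if $\mu$ is
not absolutely continuous.

\smallskip
\emph{Case 3.} Here $\lambda_n=n\beta_n\to\infty$. Since
$\Phi(u)\ge(u^2-u)/2$,
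\[
A_n(r)\ge\frac{r^2}2\int_\R\bigl(f_n^{r/\lambda_n}\bigr)^2\,dz-\frac{r\beta_n}2 .
\]
Lemma~\ref{lem:lsc} gives $\liminf_nA_n(r)\ge\frac{r^2}2\int\rho^2$ for each
$r>0$. By Fatou's lemma and \eqref{tent},
\[
\liminf_{n\to\infty}I_n\ge\frac12\int_0^\infty r^2V''(r)\,dr\int_\R\rho^2\,dx=I^{(3)}(\mu).
\]

\emph{Case 4.} Now $nr/\lambda_n\to r/c$, so Lemma~\ref{lem:lsc} gives
$\liminf_nA_n(r)\ge c^2\int\Phi(r\rho/c)$. By Fatou's lemma and
\eqref{lattice},
\[
\liminf_{n\to\infty}I_n\ge c^2\int_0^\infty V''(r)\int_\R\Phi\Bigl(\frac{r\rho}c\Bigr)\,dx\,dr=I^{(4)}(\mu).
\]

\emph{Case 5.} Here $\lambda_n=n\alpha_n$, $\alpha_n\to\infty$ and
$\beta_n^2=\frac\pi2e^{2\pi\alpha_n}$. By \eqref{V2} we have
$\beta_n^2V''(r)\ge2\pi$ for $r\le\alpha_n$. Restricting \eqref{low} to this
range and substituting $r=\alpha_nt$, we obtain
\[
I_n\ge2\pi\alpha_n\int_0^1\!\!\int_\R\Phi\bigl(tf_n^{t/n}\bigr)\,dz\,dt .
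\]
If $\liminf_nI_n=\infty$ there is nothing to prove. Otherwise the double
integral has lower limit zero, and Fatou's lemma and Lemma~\ref{lem:lsc} give
$\int_0^1\int_\R\Phi(t\rho)\,dx\,dt=0$. Thus $\mu=\rho\,dx$ with $\rho\le1$
almost everywhere, and $I^{(5)}(\mu)=0\le\liminf_nI_n$.

\medskip
\textbf{Limsup inequality.}
Since $E^{(k)}(\mu)<\infty$, we have $\mu=\rho\,dx$, and \eqref{up2} gives
\[
S_n\le\frac{m\beta_n^2}{\lambda_n}\int_\Omega
\Veff\Bigl(\frac{\lambda_n\kappa_n}{m\rho}\Bigr)\rho\,dx .
\]

\emph{Case 3.} Take $\kappa_n=1$. By the first bound in \eqref{Veff},
$S_n\le(m/n)^2\,I^{(3)}(\mu)$.

\smallskip
\emph{Case 4.} Take $\kappa_n=mc/(n\beta_n)$. Then
$\lambda_n\kappa_n/m=c$, so $S_n\le\frac{m\beta_n}{nc}\,I^{(4)}(\mu)$.

\smallskip
\emph{Case 5.} Take $\kappa_n=\frac mn(1+\alpha_n^{-1/2})$. Since $\rho\le1$
and $\Veff$ is decreasing, the second bound in \eqref{Veff} gives, for
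large~$n$,
\[
S_n\le\frac mn\,\frac{\pi e^{2\pi\alpha_n}}{2\alpha_n}\,
\Veff\bigl(\alpha_n+\sqrt{\alpha_n}\bigr)\le Ce^{-2\pi\sqrt{\alpha_n}}\longrightarrow0 .
\]

In each case $\kappa_n\to1$ and \eqref{goal} holds.
\end{proof}

Lemma~\ref{lem:comp} and Theorems~\ref{th:nonlocal} and~\ref{th:local} together
prove Theorem~\ref{th:main}.

\end{document}
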